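# Charged flat drops via the divergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muratov, Novaga and Ruffini determined the optimal shapes of charged conducting flat drops. We give a short proof of their theorem for the same class of sets, including uniqueness and the sharp threshold for non-existence. One explicit vector field gives the sharp inequality between perimeter and capacity. A second one shows that an extremal set is also extremal for the isoperimetric inequality.

## 1. Introduction

### The theorem

Let $\mathcal A$ be the class of compact sets $\Omega\subset\mathbb R^2$ with area $|\Omega|>0$ and $L(\Omega):=\mathcal H^1(\partial\Omega)<\infty$. Let $\mathcal A_m$ consist of those of area $m$. As in [MNR], we say that $\Omega$ *is a disk* if it differs from a closed disk by an $\mathcal H^1$-null set. Uniqueness is meant up to such null sets and translations.

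For a positive measure or density $\mu$, and for $\Omega\in\mathcal A$, put
$$
I(\mu)=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|},\qquad
\mathcal I(\Omega)=\inf\{I(\mu):\mu\text{ a probability measure on }\Omega\}.
$$
For $\lambda>0$, the energies of a drop at fixed charge and at fixed voltage are
$$
E^Q_\lambda=L+\lambda\,\mathcal I,\qquad E^U_\lambda=L-\lambda/\mathcal I .
$$

**Theorem A** ([MNR, Theorems 2.1 and 2.4–2.7]). *Let $\lambda,m>0$.*

*(a) The unique minimizer of $E^Q_\lambda$ in $\mathcal A$ is the disk of radius $\sqrt\lambda/2$. Its energy is $2\pi\sqrt\lambda$.*

*(b) If $\lambda\le 4m/\pi$, the unique minimizer of $E^Q_\lambda$ in $\mathcal A_m$ is the disk of area $m$.*

*(c) If $\lambda>4m/\pi$, then $\inf_{\mathcal A_m}E^Q_\lambda=2\pi\sqrt\lambda$, and the infimum is not attained.*

*(d) If $\lambda\le\pi^2$, the disk of area $m$ is the unique minimizer of $E^U_\lambda$ in $\mathcal A_m$, and $\inf_{\mathcal A}E^U_\lambda=0$. The latter infimum is attained only when $\lambda=\pi^2$, and then exactly by the disks. If $\lambda>\pi^2$, then $E^U_\lambda$ is unbounded below, even on $\mathcal A_m$.*

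We deduce all of this from one inequality, which is [MNR, Corollary 2.3] in scale-invariant form. Here $P(\Omega)\le L(\Omega)$ is the De Giorgi perimeter.

**Theorem B.** *Every $\Omega\in\mathcal A$ satisfies*
$$
L(\Omega)\,\mathcal I(\Omega)\ \ge\ P(\Omega)\,\mathcal I(\Omega)\ \ge\ \pi^2 .
$$
*We have $P\mathcal I=\pi^2$ if and only if $\Omega$ differs from a disk by a set of zero area. We have $L\mathcal I=\pi^2$ if and only if $\Omega$ is a disk.*

### Previous work

The proof in [MNR] decomposes $\Omega$ by the structure theory of planar sets of finite perimeter [ACMM]. It reduces to finitely many components, convexifies them, replaces each by a disk, and merges the disks. The replacement step uses Hadwiger's theorem on rotation means and the Brunn–Minkowski inequality for capacity [B, NR], with its equality case adapted from [CS]. Part (b) also uses the Pólya–Szegő theorem that disks minimize capacity at given area.

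Recent work has strengthened the results behind the convex step. Akman, and Clark and Laugesen, prove capacitary Brunn–Minkowski inequalities for arbitrary compact sets. Su, Sun and Xiong, and Deng, prove the Pólya–Szegő conjecture comparing Newtonian and logarithmic capacity. See [CL, D] and the references there. These deeper results bound $1/\mathcal I$ in terms of the perimeter of the convex hull, which for a disconnected set can be far larger than $L$.

There is also a route through the projection method of Kaufman and Mattila [K, M1, M2]. It gives $\int_0^\pi|p_\theta\Omega|^{-1}d\theta\le\mathcal I(\Omega)$, where $|p_\theta\Omega|$ is the length of an orthogonal projection. With Cauchy's formula this yields $L\mathcal I\ge\pi^2$ for convex bodies. To reach Theorem B in this way, one also needs a Crofton or slicing theorem for rough boundaries, and an argument recovering an extremal set from its sections and projections.

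The recent preprint [R] studies conducting drops in higher dimensions. I have not had access to its text, so this comparison does not cover it.

### What is new

The statements are those of [MNR]. The contribution is the proof, which has two ingredients.

1. The inequality is the divergence theorem for the explicit field (3) below.
2. In the equality case, the Rellich–Pohozaev identity computes the area of $\Omega$ and gives $4\pi|\Omega|=P^2$.

The set is never decomposed, sliced, symmetrized or modified. We use no convex geometry, Crofton formula, Fourier transform or harmonic extension, and no property of equilibrium measures beyond their existence.

The use of a bounded field with large divergence is modelled on Gromov's proof of the isoperimetric inequality [G]. I arrived at (3) by looking for a pointwise dual form of the Kaufman–Mattila estimate. The use of a Rellich–Pohozaev identity to prove roundness goes back to Weinberger [W].

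### The two results we quote

Let $\Omega\in\mathcal A$.

**Divergence theorem** [AFP, Theorem 3.36 and Proposition 3.62, applied to $\mathbb R^2\setminus\Omega$]. There are a positive measure $\sigma\le\mathcal H^1|_{\partial\Omega}$ of total mass $P(\Omega)$ and a Borel unit vector field $\nu$ such that
$$
\int_\Omega\operatorname{div}X\,dx=\int X\cdot\nu\,d\sigma\qquad\text{for all }X\in C^1(\mathbb R^2;\mathbb R^2).
$$

**Isoperimetric inequality** [Mag, Theorem 14.1]. We have $P(\Omega)^2\ge4\pi|\Omega|$, with equality if and only if $\Omega$ differs from a disk by a set of zero area.

Some isoperimetric input is unavoidable, since Theorem A(b) gives $L^2\ge4\pi|\Omega|$ as $\lambda\to0$.

## 2. The inequality

Fix $\Omega\in\mathcal A$, and write $P=P(\Omega)$ and $\mathcal I=\mathcal I(\Omega)$. Integrals in $e$ are over the unit circle, with respect to arclength. We will use that
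$$
\Big|\frac12\int\varphi(e)\,e\,de\Big|\le1\qquad\text{whenever }0\le\varphi\le1. \tag{1}
$$
Indeed, the component along any unit vector $\omega$ is at most $\frac12\int(e\cdot\omega)_+\,de=1$.

### The vector field

Let $0\le\rho\in C_c^\infty(\mathbb R^2)$. The charge on the ray behind $x$ is the smooth function
$$
F_e(x)=\int_0^\infty\rho(x-te)\,dt .
$$
The fundamental theorem of calculus and polar coordinates about $x$ give
$$
e\cdot\nabla F_e=\rho,\qquad \int F_e(x)\,de=\int\frac{\rho(y)}{|x-y|}\,dy. \tag{2}
$$
Define the $C^1$ vector field
$$
\boxed{\,V(x)=-\frac12\int\big(1-F_e(x)\big)_+^2\;e\,de .\,} \tag{3}
$$
By (1) and (2),
$$
|V|\le1,\qquad \operatorname{div}V=\rho\int(1-F_e)_+\,de .
$$
Since $(1-s)_+=1-s+(s-1)_+$, the second identity in (2) gives
$$
\int_{\mathbb R^2}\operatorname{div}V=2\pi\int_{\mathbb R^2}\rho-I(\rho)+D(\rho),
\qquad\text{where } D(\rho):=\int_{\mathbb R^2}\rho\int(F_e-1)_+\,de\,dx\ge0 .
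$$
On the other hand, $\int_\Omega\operatorname{div}V\le P$ by the divergence theorem, and $\operatorname{div}V\le2\pi\rho$ outside $\Omega$. Therefore
$$
P+I(\rho)\ \ge\ 2\pi\int_\Omega\rho+D(\rho). \tag{4}
$$

### From smooth charges to measures

Let $\eta_\varepsilon$, $0<\varepsilon<1$, be a standard mollifier supported in $\{|x|\le\varepsilon\}$. The following lemma is classical (see [La]), and we include its proof.

**Lemma.** *Let $\mu$ be a finite positive measure on $\Omega$ with $I(\mu)<\infty$, and let $\rho_\varepsilon=\mu*\eta_\varepsilon$. Then $I(\rho_\varepsilon)\le I(\mu)$, and $\int_\Omega\rho_\varepsilon\to\mu(\Omega)$ as $\varepsilon\to0$.*

*Proof.* Let $k(x)=|x|^{-3/2}$. By rotation and scaling, $(k*k)(x)=c/|x|$ with $0<c<\infty$. Hence $cI(\mu)=\|k*\mu\|_{L^2}^2$, and convolution with $\eta_\varepsilon$ does not increase this norm.

For the second claim it suffices to show that $\mu(\partial\Omega)=0$, because charge at distance more than $\varepsilon$ from $\partial\Omega$ stays in $\Omega$ when mollified. Given $\delta>0$, partition $\partial\Omega$ into countably many Borel sets $A_i$ with $\operatorname{diam}A_i\le d_i$, where $0<d_i\le\delta$ and $\sum d_i\le L(\Omega)+1$. By Cauchy–Schwarz,
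$$
\mu(\partial\Omega)^2\le\sum_i d_i\,\sum_i\frac{\mu(A_i)^2}{d_i}
\le\big(L(\Omega)+1\big)\iint_{|x-y|\le\delta}\frac{d\mu(x)\,d\mu(y)}{|x-y|}.
$$
The right side tends to $0$ with $\delta$, since $I(\mu)<\infty$. ∎

The infimum defining $\mathcal I$ is finite because $|\Omega|>0$. It is attained, by weak compactness and lower semicontinuity. **From now on, $\mu$ is a minimizer multiplied by $P/\pi$.** Thus
$$
\mu(\Omega)=P/\pi,\qquad I(\mu)=P^2\mathcal I/\pi^2 .
$$
Apply (4) to $\rho_\varepsilon=\mu*\eta_\varepsilon$ and use the Lemma:
$$
0\le\limsup_{\varepsilon\to0}D(\rho_\varepsilon)\le P+I(\mu)-2P=\frac P{\pi^2}\,\big(P\mathcal I-\pi^2\big). \tag{5}
$$
Since $P>0$, this proves $P\mathcal I\ge\pi^2$.

### Disks give equality

On the disk $B_R=\{|x|<R\}$ take the classical density
$$
\gamma_R(x)=\frac1{\pi\sqrt{R^2-|x|^2}} ,
$$
which has mass $2R$. Its integral along any chord, say of length $2a$, is $\frac1\pi\int_{-a}^a(a^2-t^2)^{-1/2}dt=1$. So $F_e+F_{-e}=1$ in $B_R$. The second identity in (2) holds for any nonnegative density, and shows that the potential of $\gamma_R$ equals $\pi$ in $B_R$. Hence $I(\gamma_R)=2\pi R$ and $\mathcal I(\overline B_R)\le 2\pi R/(2R)^2$. Together with $P\mathcal I\ge\pi^2$, this gives
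$$
\mathcal I(\overline B_R)=\frac{\pi}{2R}. \tag{6}
$$

## 3. The equality case

Suppose that $P\mathcal I=\pi^2$. Then $D(\rho_\varepsilon)\to0$ by (5). Consider the locally integrable field
$$
W(x)=\frac12\int\frac{x-y}{|x-y|^2}\,d\mu(y)
$$
and its mollification $W_\varepsilon=W*\eta_\varepsilon$, which is the gradient of $\frac12\log|\cdot|*\rho_\varepsilon$. Let $F_e$ now be formed from $\rho_\varepsilon$. Polar coordinates and (2) give
$$
W_\varepsilon=\frac12\int F_e\,e\,de,\qquad \operatorname{div}W_\varepsilon=\pi\rho_\varepsilon .
$$

**Step 1: $|W_\varepsilon|\le1$.** Put $G_e=(F_e-1)_+$. Since $F_e=\min(F_e,1)+G_e$, (1) gives
$$
|W_\varepsilon|\le1+\frac12\int G_e\,de. \tag{7}
$$
We have $e\cdot\nabla(G_e^2)=2\rho_\varepsilon G_e$, and $G_e(x-te)=0$ for large $t$. Hence
$$
G_e(x)^2=2\int_0^\infty(\rho_\varepsilon G_e)(x-te)\,dt .
$$
Integrate over $x\in B_r$ and over $e$. Chords of $B_r$ have length at most $2r$, so for every $r$,
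$$
\int_{B_r}\int G_e^2\,de\,dx\le4r\,D(\rho_\varepsilon)\to0 .
$$
Thus the last term in (7) tends to $0$ in $L^1_{\rm loc}$. Also $W_\varepsilon\to W$ in $L^1_{\rm loc}$, so $|W|\le1$ almost everywhere. It follows that $|W_\varepsilon|=|W*\eta_\varepsilon|\le1$ everywhere, for every $\varepsilon$.

**Step 2: $W_\varepsilon$ tends to the normal on the boundary.** By Step 1, the divergence theorem and the Lemma,
$$
\int|W_\varepsilon-\nu|^2\,d\sigma\le2P-2\int W_\varepsilon\cdot\nu\,d\sigma=2P-2\pi\int_\Omega\rho_\varepsilon\to0 .
$$

**Step 3: the area of $\Omega$.** Take the Rellich–Pohozaev field
$$
Z_\varepsilon=2(x\cdot W_\varepsilon)\,W_\varepsilon-|W_\varepsilon|^2\,x .
$$
The Jacobian matrix of $W_\varepsilon$ is symmetric and the dimension is two, so $\operatorname{div}Z_\varepsilon=2(x\cdot W_\varepsilon)\operatorname{div}W_\varepsilon$. Therefore
$$
\int Z_\varepsilon\cdot\nu\,d\sigma=2\pi\int_\Omega(x\cdot W_\varepsilon)\,\rho_\varepsilon\,dx. \tag{8}
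$$
By Step 2, the left side tends to $\int x\cdot\nu\,d\sigma=2|\Omega|$.

On the right we may replace $\Omega$ by $\mathbb R^2$ with an error $o(1)$. Indeed, $|x\cdot W_\varepsilon|\le|x|$ is uniformly bounded on the supports of the $\rho_\varepsilon$, and $\int_{\mathbb R^2\setminus\Omega}\rho_\varepsilon\to0$. Symmetrizing in $x$ and $y$ gives
$$
\int_{\mathbb R^2}(x\cdot W_\varepsilon)\,\rho_\varepsilon\,dx
=\frac12\iint\frac{x\cdot(x-y)}{|x-y|^2}\,\rho_\varepsilon(x)\rho_\varepsilon(y)\,dx\,dy
=\frac14\Big(\int\rho_\varepsilon\Big)^2=\frac{P^2}{4\pi^2}.
$$
So in the limit (8) reads $2|\Omega|=P^2/(2\pi)$, that is,
$$
4\pi|\Omega|=P^2 .
$$
By the equality case of the isoperimetric inequality, $\Omega$ differs from a disk by a set of zero area.

**Null sets.** Suppose now that $\Omega\in\mathcal A$ is any set differing from an open disk $B$ by a set of zero area. The open sets $B\setminus\Omega$ and $(\operatorname{int}\Omega)\setminus\overline B$ have zero area, so they are empty. Hence $\overline B\subset\Omega$ and $\operatorname{int}\Omega=B$.

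The inclusion gives $\mathcal I(\Omega)\le\mathcal I(\overline B)$, so $P\mathcal I=\pi^2$ by (5) and (6). The identity gives $\partial\Omega=\partial B\cup(\Omega\setminus\overline B)$, so
$$
L(\Omega)=P+\mathcal H^1(\Omega\setminus\overline B).
$$
Thus $L\mathcal I=\pi^2$ holds exactly when, in addition, $\mathcal H^1(\Omega\setminus\overline B)=0$. This completes the proof of Theorem B. ∎

## 4. Proof of Theorem A

By Theorem B,
$$
E^Q_\lambda\ge L+\frac{\lambda\pi^2}{L},\qquad E^U_\lambda\ge\Big(1-\frac\lambda{\pi^2}\Big)L, \tag{9}
$$
and in each inequality equality holds exactly for disks. Put $R=\sqrt{m/\pi}$. On $\mathcal A_m$ we have $L\ge2\pi R$ by the isoperimetric inequality.

**(a)** The function $t\mapsto t+\lambda\pi^2/t$ on $(0,\infty)$ has minimum $2\pi\sqrt\lambda$, attained only at $t=\pi\sqrt\lambda$. Apply (9).

**(b)** If $\lambda\le4m/\pi$, then $2\pi R\ge\pi\sqrt\lambda$, so the same function is increasing on $[2\pi R,\infty)$. Apply (9) again.

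For the remaining parts we use widely separated disks, as in [MNR].

*Claim. For every $S\ge R$ there are $\Omega_j\in\mathcal A_m$ with $L(\Omega_j)=2\pi S$ and $\mathcal I(\Omega_j)\to\pi/(2S)$.*

Choose an integer $N\ge S^2/R^2$. On the simplex $\{r_i\ge0,\ \sum_{i=1}^N r_i=S\}$, the function $\sum r_i^2$ takes every value from $S^2/N$ to $S^2$. Choose radii for which it equals $R^2$, and discard those that vanish. Let $\Omega_j$ be a union of closed disks with these radii, at mutual distances at least $j$. Then $|\Omega_j|=m$ and $L(\Omega_j)=2\pi S$.

Put a translate of $\gamma_{r_i}$ on the $i$-th disk. The total mass is $2S$, and the energy is at most $2\pi S+(2S)^2/j$. Hence $\mathcal I(\Omega_j)\le\pi/(2S)+1/j$. Theorem B gives $\mathcal I(\Omega_j)\ge\pi/(2S)$, and the claim follows.

**(c)** Take $S=\sqrt\lambda/2>R$ in the claim. Then $E^Q_\lambda(\Omega_j)\to2\pi\sqrt\lambda$. By (a), this value is the infimum over $\mathcal A_m$, and only a disk of radius $S$ could attain it. Such a disk has area greater than $m$.

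**(d)** Let $\lambda\le\pi^2$. On $\mathcal A_m$, (9) gives $E^U_\lambda\ge(1-\lambda/\pi^2)\,2\pi R$, with equality exactly for the disk of area $m$. On $\mathcal A$, it gives $E^U_\lambda\ge0$, with equality exactly when $\lambda=\pi^2$ and $\Omega$ is a disk. Shrinking disks show that the infimum is $0$.

If $\lambda>\pi^2$, the sets in the claim satisfy $E^U_\lambda(\Omega_j)\to(1-\lambda/\pi^2)\,2\pi S$. This limit tends to $-\infty$ as $S\to\infty$. ∎
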